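\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\esp}{\mathbf E}
\newcommand{\var}{\mathbf{Var}}
\newcommand{\FF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\g}{\gamma}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sign}{sign}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Sharp minimax estimation of nonsmooth functionals\\ of sparse normal means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $s$-sparse vector $\theta\in\RR^d$ is observed in Gaussian noise of level $\varepsilon$, and the goal is to estimate $\sum_i|\theta_i|^\g$ if $0<\g\le1$, or $\|\theta\|_\g$ if $\g>1$. We determine the minimax quadratic risk, with its exact asymptotic constant, for all $\g$ when $s^2/d\to0$, and for all $\g$ other than even integers when $s^2/d\to\infty$. The constant depends on the sparsity through an obstacle problem in the complex plane. As a consequence, for non-even $\g>1$ and $s>\sqrt d$ the non-asymptotic minimax rate is $\varepsilon^2s^{2/\g}/\log(1+s^2/d)$, which closes the gap left by Collier, Comminges and Tsybakov. For the $\ell_1$-norm on $\RR^d$, whose rate was found by Cai and Low, the risk is equivalent to $\beta_1^2\varepsilon^2d^2/\log d$, where $\beta_1$ is Bernstein's constant.
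\end{abstract}

\section{Introduction}

Minimax rates are now known for many nonsmooth functionals in Gaussian models (\textit{cf.} \cite{LNS,CL,CV,HJM,CCT,CC}). Much less is known about exact constants. This paper finds them for the $\ell_\g$ functionals of sparse normal means, and settles the one case where the rate for these functionals was open.

The observations are
\[
y_i=\theta_i+\varepsilon\xi_i,\qquad i=1,\dots,d,
\]
with i.i.d.\ standard normal $\xi_i$ and known $\varepsilon>0$. The unknown $\theta$ lies in the set $B_0(s)$ of vectors with at most $s$ nonzero components, where $s\in\{1,\dots,d\}$ is known. For $\g>0$ put
\[
p=\max(\g,1),\qquad n_\g(\theta)=\Big(\sum_{i=1}^d|\theta_i|^\g\Big)^{1/p},\qquad
\cR_{s,d}=\inf_{\hat T}\sup_{\theta\in B_0(s)}\esp_\theta\big(\hat T-n_\g(\theta)\big)^2 .
\]
Collier, Comminges and Tsybakov \cite{CCT} found $\cR_{s,d}$ up to factors depending only on $\g$, except when $s>\sqrt d$ and $\g>1$ is not an even integer. In that case they proved
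\begin{equation}\label{gap}
c\,\varepsilon^2s^{2/\g}\log^{1-2\g}(1+s^2/d)\le \cR_{s,d}\le C\varepsilon^2s^{2/\g}\log^{-1}(1+s^2/d),
\end{equation}
with $c,C>0$ depending only on $\g$.

Let $L=|\log(s^2/d)|$ and $a=\log s/\log d$. Our main result is that, for every $\g>0$,
\begin{equation}\label{main}
\cR_{s,d}^{1/2}=
\begin{cases}
\big(\frac12+o(1)\big)\,\big[s\,(\varepsilon\tau)^\g\big]^{1/p}&\text{if } s^2/d\to0,\\[3pt]
\big(\kappa_\g+o(1)\big)\,\big[s\,(\varepsilon/\tau)^\g\big]^{1/p}&\text{if } s^2/d\to\infty,
\end{cases}
\qquad\text{where }\ \tau=\lambda(a)\sqrt L .
\end{equation}
As in \cite{CCT}, we call these two regimes the sparse zone and the dense zone. The function $\lambda$ does not depend on $\g$. It is continuous and nonincreasing on $[0,1]$, and
\[
\lambda(0)=\sqrt2,\qquad \lambda(1/2)=2/\sqrt\pi,\qquad \lambda(1)=1 .
\]

We now define $\kappa_\g$ and $\lambda$. For a measure $\mu$ on $\RR$ write $\FF\mu(\omega)=\int e^{i\omega t}\mu(dt)$, $m(\mu)=\int|t|^\g\mu(dt)$ and $n(\mu)=m(\mu)^{1/p}$. Let $\cP$ be the set of probability measures with $m(\mu)<\infty$. Then
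\begin{equation}\label{kappa}
\kappa_\g=\tfrac12\sup\big\{n(\mu_1)-n(\mu_0):\ \mu_0,\mu_1\in\cP,\ \FF\mu_0=\FF\mu_1\text{ on }[-1,1]\big\}.
\end{equation}
This number is finite, and it is positive unless $\g$ is an even integer. For $\g\le1$ it equals the Bernstein constant
\[
\beta_\g=\lim_{K\to\infty}K^\g\min_{\deg P\le K}\ \max_{|t|\le1}\big||t|^\g-P(t)\big|,\qquad \beta_1=0.28016\ldots
\]
Next, for $z=x+iv\in\CC$, $r\in[0,\infty]$ and $\sigma\in\{-1,0,1\}$, put $Q_{\sigma,r}(z)=\frac12(\sigma+v^2)+q_r(x)$, where
\begin{equation}\label{q}
q_r(x)=\max_{y\in\RR}\Big\{\frac{\min(y^2,r^2)}4-\frac{(y-x)^2}2\Big\}
=\begin{cases}x^2/2,&|x|\le r/2,\\ r^2/4-(r-|x|)_+^2/2,&|x|>r/2.\end{cases}
\end{equation}
Let $\cS_{\sigma,r}$ be the class of subharmonic functions $w$ on $\CC$ such that $w\le Q_{\sigma,r}$ on $\CC$ and $w\le0$ on $\RR$. Let $u_{\sigma,r}$ be its pointwise supremum, and set
\[
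\lambda_{1}(r)=\lim_{v\downarrow0}\frac{u_{1,r}(iv)}{v}\quad(r\ge0),\qquad
\lambda_{-1}(r)=\min\{x\ge0:\ u_{-1,r}(x)=0\}\quad(r\ge\sqrt2).
\]
Then $\lambda(a)=\lambda_\sigma(r(a))$, where $\sigma=\sign(2a-1)$ and $r(a)^2=2(1-a)/|2a-1|$. At $a=1/2$ we have $r=\infty$, and the choices $\sigma=\pm1$ give the same value.

We point out three consequences of \eqref{main}. First, the upper bound in \eqref{gap} is the non-asymptotic minimax rate. The closest earlier result is due to Han, Jiao and Mukherjee \cite{HJM}. They found the analogous logarithmic factor for non-even $L_r$-norms over Besov balls in the white noise model, without sparsity and without exact constants.

Second, for $s=d$ and $\g=\varepsilon=1$ we get $\cR_{d,d}\sim\beta_1^2d^2/\log d$. Cai and Low \cite{CL} obtained the order of this risk, with the constant $4\beta_1^2/(9e^2)$ in the lower bound. They found the exact constant for means bounded by a fixed number.

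Third, in the sparse zone $\varepsilon\tau$ is the amplitude below which components cannot be accounted for. For $1/4\le a<1/2$ the detection boundary of Ingster \cite{Ing} and Donoho and Jin \cite{DJ} is $\varepsilon\sqrt L$. The estimation threshold is thus larger, by a factor of at least $2/\sqrt\pi$.

The obstacle problem arises as follows. Roughly, the statistic $s^{-1}\sum_ig(y_i)$ has small variance when $g^2(y)\ll\min(s,\,s^2d^{-1}e^{y^2/2})$. The mean of $g(\sqrt Lz+\xi)$ then extends to an entire function of $z$ bounded by about $e^{LQ_{\sigma,r}}$. To be useful, this function must also be of moderate size on $\RR$, which improves the bound to $e^{Lu_{\sigma,r}}$. Convex duality turns this restriction into a lower bound, and H\"ormander's $\bar\partial$ estimate shows that there is no other restriction.

Several tools are borrowed. The use of two priors, and of $\esp f(y+i\xi)$ as an unbiased estimator of $f(\theta)$, comes from Lepski, Nemirovski and Spokoiny \cite{LNS}. Fourier statistics at frequencies of order $\sqrt L$ appear in Carpentier and Verzelen \cite{CV}, and centered thresholding in \cite{CCT}. Duality between additive estimators and pairs of priors was developed at the level of rates by Polyanskiy and Wu \cite{PW}. Combining subharmonic envelopes with $\bar\partial$ estimates is standard for weighted polynomials, see \cite{Ber}.

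We do not obtain constants when $s^2/d$ stays bounded away from $0$ and $\infty$, nor for even $\g$ in the dense zone. The rates in these cases are in \cite{CCT}. We have no closed form for $\lambda(a)$ when $a\notin\{0,1/2,1\}$, nor for $\kappa_\g$ when $\g>1$ is not even. We make no claim about the computational cost of the estimators.

Sections \ref{sec:up} and \ref{sec:low} state the upper and lower bounds. The upper bounds are proved in Sections \ref{sec:pfup} and \ref{sec:lem}, and the lower bounds in Sections \ref{sec:priors} and \ref{sec:pflow}. Sections \ref{sec:approx} and \ref{sec:pot} study $\kappa_\g$ and $\lambda$, and use no statistical argument.

\section{Estimators and upper bounds for their risks}\label{sec:up}

By scaling we take $\varepsilon=1$. Every sequence of pairs $(s,d)$ with $L\to\infty$ has a subsequence along which $\sigma=\sign(s^2-d)$ is constant, $s$ is constant or tends to infinity, and
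\[
r_{s,d}:=r(a)=\sqrt{2\log(d/s)/L}\ \longrightarrow\ r_*\in[0,\infty].
\]
We fix such a sequence. Limits are taken along it, and inequalities are meant for $L$ large enough. Constants $c,C$ may depend on any fixed object, but not on $s,d,\theta$. Put
\[
\lambda_*=\lambda_\sigma(r_*),\qquad h=(\lambda_*\sqrt L)^{-\sigma},\qquad \phi=(sh^\g)^{1/p}.
\]
For $\theta\in B_0(s)$, let $S$ be a set of exactly $s$ indices containing the support, and let $\mu_\theta=s^{-1}\sum_{i\in S}\delta_{\theta_i/h}$. Then $n_\g(\theta)=\phi\,n(\mu_\theta)$. With $\xi\sim\mathcal N(0,1)$, define
\[
\hat I(g)=\frac1s\sum_{i=1}^dg(y_i)-\frac{d-s}{s}\,\esp g(\xi),\qquad M(\mu)=(1+m(\mu))^{1-1/p}.
\]
We call a fixed function $F:\RR\to\RR$ \emph{estimable} if there are functions $g_F$, depending on $(s,d)$, such that
\[
\sup_{\theta\in B_0(s)}M(\mu_\theta)^{-2}\,\esp_\theta\Big(\hat I(g_F)-\int F\,d\mu_\theta\Big)^2\to0 .
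\]
Sums of estimable functions are estimable.

\subsection{Dense zone: $s^2/d\to\infty$}

Fix a real even function $k_0$ such that $\FF k_0$ is smooth, equals $1$ near $0$, and vanishes for $|\omega|\ge1/(2\sqrt p)$. Let $\Phi=|\cdot|^\g*k_0$. Let $V$ be the space of real functions $\psi$ with $\FF\psi\in C_c^\infty((-1,1))$.

\begin{proposition}\label{p:dense}
If $\sigma=1$, then $\Phi$ and all $\psi\in V$ are estimable.
\end{proposition}

Fix $\delta>0$. Lemma \ref{l:stab} below provides $A>0$ and $\psi_1,\dots,\psi_J\in V$ such that the vector $\Psi(\mu)=\int(\Phi,\psi_1,\dots,\psi_J)\,d\mu$ satisfies
\begin{equation}\label{stab}
n(\mu_1)-n(\mu_0)\le2\kappa_\g+2\delta+A\,\frac{\|\Psi(\mu_1)-\Psi(\mu_0)\|_2}{M(\mu_1)}\qquad\text{for all }\mu_0,\mu_1\in\cP .
\end{equation}
Put $\hat\Psi=(\hat I(g_\Phi),\hat I(g_{\psi_1}),\dots,\hat I(g_{\psi_J}))$. In the manner of McShane's extension formula, define
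\[
\hat n_\g=\phi\Big(\kappa_\g+\delta+\inf_{\mu\in\cP}\Big\{n(\mu)+A\,\frac{\|\hat\Psi-\Psi(\mu)\|_2}{M(\mu)}\Big\}\Big).
\]
This is an upper semicontinuous, hence measurable, function of $\hat\Psi$.

\begin{theorem}\label{t:updense}
If $\sigma=1$, then $\limsup\phi^{-2}\sup_{\theta\in B_0(s)}\esp_\theta(\hat n_\g-n_\g(\theta))^2\le(\kappa_\g+\delta)^2$.
\end{theorem}

\subsection{Sparse zone: $s^2/d\to0$}

Fix $\delta>0$ and a smooth function $F$ with $0\le F(t)\le|t|^\g$, such that $F(t)=0$ for $|t|\le1+\delta$ and $F(t)=|t|^\g$ for $|t|\ge1+2\delta$.

\begin{proposition}\label{p:sparse}
If $\sigma=-1$, then $F$ is estimable.
\end{proposition}

The estimator in this zone is
\[
\hat n_\g^*=\phi\Big(\big(\hat I(g_F)\big)_+^{1/p}+\tfrac12(1+2\delta)^{\g/p}\Big).
\]

\begin{theorem}\label{t:upsparse}
If $\sigma=-1$, then $\limsup\phi^{-2}\sup_{\theta\in B_0(s)}\esp_\theta(\hat n_\g^*-n_\g(\theta))^2\le\frac14(1+2\delta)^{2\g/p}$.
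\end{theorem}

\section{Lower bounds}\label{sec:low}

We keep the conventions of Section \ref{sec:up}.

\begin{theorem}\label{t:lowsparse}
If $\sigma=-1$, then $\liminf\phi^{-1}\cR_{s,d}^{1/2}\ge1/2$.
\end{theorem}

\begin{theorem}\label{t:lowdense}
If $\sigma=1$, then $\liminf\phi^{-1}\cR_{s,d}^{1/2}\ge\kappa_\g$.
\end{theorem}

Proposition \ref{p:lambda} below gives $\lambda(a)\to\lambda_*$. Since $\delta$ is arbitrary in Theorems \ref{t:updense} and \ref{t:upsparse}, the four theorems prove \eqref{main} along a subsequence of any given sequence. This yields the main result.

\begin{corollary}\label{c:main}
For every $\g>0$, relation \eqref{main} holds, with $o(1)\to0$ as $L\to\infty$ uniformly in $s,d,\varepsilon$.
\end{corollary}

\begin{corollary}
Let $\g>1$ not be an even integer. There are $c,C>0$ depending only on $\g$ such that, for all $\sqrt d<s\le d$ and $\varepsilon>0$,
\[
\frac{c\,\varepsilon^2s^{2/\g}}{\log(1+s^2/d)}\le\cR_{s,d}\le\frac{C\varepsilon^2s^{2/\g}}{\log(1+s^2/d)} .
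\]
\end{corollary}

Indeed, $\kappa_\g>0$ by Proposition \ref{p:kappa}, so Corollary \ref{c:main} gives the claim when $s^2/d$ exceeds a constant depending on $\g$. Below that constant, the two sides of \eqref{gap} have the same order.

\section{Proofs of the upper bounds}\label{sec:pfup}

We will use the identity
\begin{equation}\label{dec}
\esp_\theta\Big(\hat I(g)-\int F\,d\mu_\theta\Big)^2=\esp_\theta\Big(\frac1s\sum_{i\in S}\big\{g(y_i)-F(\theta_i/h)\big\}\Big)^2+\frac{d-s}{s^2}\var\,g(\xi),
\end{equation}
and the following consequence of Jensen's inequality:
\begin{equation}\label{jensen}
\int(1+|t|)^{p-1}\mu_\theta(dt)\le CM(\mu_\theta).
\end{equation}

\subsection{Proof of Proposition \ref{p:dense}}

$1^\circ$. \emph{The function $\Phi$.} Define $k_h$ by $\FF k_h(\omega)=e^{\omega^2/(2h^2)}\FF k_0(\omega)$, and let $g(y)=(|\cdot|^\g*k_h)(y/h)$. Then $\esp g(ht+\xi)=\Phi(t)$. By Proposition \ref{p:lambda}, $h^{-2}\le4L/\pi$. Hence each derivative of $\FF k_h$ is bounded by $L^Ce^{L/(2\pi p)}$, and so is $\int(1+|x|)^p|k_h(x)|\,dx$. Since
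\[
\big||x+b|^\g-|x|^\g\big|\le C(1+|b|)^p(1+|x|)^{p-1},
\]
we obtain
\[
\var\,g(ht+\xi)\le\esp\big(g(ht+\xi)-g(ht)\big)^2\le Ce^{L/(2p)}(1+|t|)^{2p-2}.
\]
Now $\max_i(1+|\theta_i/h|)^{p-1}\le Cs^{1-1/p}M(\mu_\theta)$. Together with \eqref{jensen}, this bounds \eqref{dec} by
\[
Ce^{L/(2p)}\big(s^{-1/p}M(\mu_\theta)^2+d/s^2\big)\le Ce^{-L/(2p)}M(\mu_\theta)^2,
\]
because $s\ge s^2/d=e^L$.

\smallskip
$2^\circ$. \emph{Functions $\psi\in V$.} For some $b<1$ we have $|\psi(t)|\le C(1+|t|)^{-2}e^{b|\im t|}$ on $\CC$. If $r_*=0$, take $r=0$. Otherwise, by continuity of $\lambda_1$, take $r<r_*$ with $\lambda_1(r)>b\lambda_*$. Choose $\alpha<1$ with $\alpha\lambda_1(r)>b\lambda_*$, and let $w=\alpha u_{1,r}$. Then
\[
w\le Q_{1,r}-\tfrac12(1-\alpha)(1+v^2).
\]
By Lemma \ref{l:env}(iii), $w\ge b\lambda_*|v|$ in a disc around $0$. Let $\chi$ be smooth, supported in this disc and equal to $1$ near $0$. Put $G_L(z)=\chi(z)\psi(\lambda_*Lz)$. Then
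\[
|G_L|\le Ce^{Lw},\qquad|\bar\partial G_L|\le CL^{-2}e^{Lw},\qquad\sup_{x\in\RR}|G_L(x)-\psi(\lambda_*Lx)|\le CL^{-2}.
\]
Since $\sqrt L/h=\lambda_*L$, Lemma \ref{l:dbar} shows that $\psi$ is estimable. \qed

\subsection{Proof of Theorem \ref{t:updense}}

Write $\Delta(\mu)=A\|\hat\Psi-\Psi(\mu)\|_2/M(\mu)$. For every $\mu\in\cP$,
\[
n(\mu_\theta)-n(\mu)\le2\kappa_\g+2\delta+\Delta(\mu_\theta)+\Delta(\mu).
\]
This is trivial if $m(\mu)\ge m(\mu_\theta)$. Otherwise it follows from \eqref{stab} and $M(\mu)\le M(\mu_\theta)$. Thus $\inf_\mu\{n(\mu)+\Delta(\mu)\}$ lies between $n(\mu_\theta)-2\kappa_\g-2\delta-\Delta(\mu_\theta)$ and $n(\mu_\theta)+\Delta(\mu_\theta)$. Consequently,
\[
\phi^{-1}|\hat n_\g-n_\g(\theta)|\le\kappa_\g+\delta+\Delta(\mu_\theta).
\]
By Proposition \ref{p:dense}, $\esp_\theta\Delta(\mu_\theta)^2\to0$ uniformly on $B_0(s)$. \qed

\subsection{Proof of Proposition \ref{p:sparse}}

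$1^\circ$. \emph{Large amplitudes.} Let $F_0$ be smooth, equal to $|t|^\g$ for large $|t|$, and zero for $|t|\le b\sqrt2/\lambda_*$, where $b>1$. Take $g(y)=F_0(y/h)$. Since $|F_0'(t)|\le C(1+|t|)^{p-1}$,
\[
\esp\big(g(ht+\xi)-F_0(t)\big)^2\le Ch^{-2}(1+|t|)^{2p-2}.
\]
By Minkowski's inequality and \eqref{jensen}, the first term in \eqref{dec} is at most $Ch^{-2}M(\mu_\theta)^2$. Since $g(\xi)=0$ for $|\xi|\le b\sqrt{2L}$, the second term is at most $Ce^{L}e^{-b^2L}$. So $F_0$ is estimable.

If $r_*=\sqrt2$, then $\lambda_*=\sqrt2$ and we may take $F_0=F$. Assume now that $r_*>\sqrt2$. As $\lambda_*\le\sqrt2$, the function $\psi=F-F_0$ belongs to $C_c^\infty(\{|t|>1\})$. It remains to show that $\psi$ is estimable.

\smallskip
$2^\circ$. \emph{Moderate amplitudes.} Let $\psi_0(x)=\psi(x/\lambda_*)$. By continuity of $\lambda_{-1}$, there are $r'>\sqrt2$ and $b>1$ such that $r:=br'<r_*$ and $|x|>b\lambda_{-1}(r')$ on the support of $\psi_0$. Put
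\[
\eta=\frac{b-1}{4b},\qquad w(z)=b\,u_{-1,r'}(z/b)+2\eta|v| .
\]
Since $b^2q_{r'}(x/b)=q_r(x)$, we have
\[
w(z)\le-\frac b2+\frac{v^2}{2b}+\frac{q_r(x)}b+\eta(1+v^2)\le Q_{-1,r}(z)-\eta(1+v^2).
\]
By Lemma \ref{l:env}(iii), $w\ge\eta|v|$ in a complex neighborhood of the support of $\psi_0$. Let $\chi$ be a smooth function with sufficiently small support, equal to $1$ near $0$, and set
\[
G(z)=\chi(v)\big(\psi_0(x)+iv\psi_0'(x)-\tfrac12v^2\psi_0''(x)\big).
\]
On the support of $G$ we have $|G|\le C\le Ce^{Lw}$ and
\[
|\bar\partial G|\le Cv^2\le CL^{-2}e^{L\eta|v|}\le CL^{-2}e^{Lw}.
\]
Finally, $G(x)=\psi(\sqrt Lx/h)$ on $\RR$. Lemma \ref{l:dbar} applies with $G_L=G$. \qed

\subsection{Proof of Theorem \ref{t:upsparse}}

Let $I=\int F\,d\mu_\theta$ and $\hat I=\hat I(g_F)$. We have $I\le m(\mu_\theta)\le I+(1+2\delta)^\g$, so that
\[
0\le n(\mu_\theta)-I^{1/p}\le(1+2\delta)^{\g/p}.
\]
It therefore suffices to show that $\esp_\theta(\hat I_+^{1/p}-I^{1/p})^2\to0$ uniformly. If $I\le1$, then $M(\mu_\theta)\le C$, and we use $|\hat I_+^{1/p}-I^{1/p}|\le|\hat I-I|^{1/p}$ with Jensen's inequality. If $I>1$, we use
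\[
|\hat I_+^{1/p}-I^{1/p}|\le|\hat I-I|/I^{1-1/p}\le C|\hat I-I|/M(\mu_\theta).
\]
In both cases Proposition \ref{p:sparse} concludes the proof. \qed

\section{A lemma for the proofs of Propositions \ref{p:dense} and \ref{p:sparse}}\label{sec:lem}

We use H\"ormander's theorem \cite[Theorem 4.4.2]{Hor} in the following form. If $W$ is subharmonic on $\CC$ and $\int_\CC|f|^2e^{-W}<\infty$, then there is $U$ with $\bar\partial U=f$ and
\[
\int_\CC|U|^2e^{-W}(1+|z|^2)^{-2}\le\int_\CC|f|^2e^{-W}.
\]

\begin{lemma}\label{l:dbar}
Let $r<\infty$ satisfy $r\le r_{s,d}$ for large $L$, and $r\ge\sqrt2$ if $\sigma=-1$. Let $w\in\cS_{\sigma,r}$ satisfy $w\le Q_{\sigma,r}-2c(1+v^2)$ for some $c>0$. Let $F:\RR\to\RR$, and suppose that smooth functions $G_L$, supported in a fixed compact subset of $\CC$, satisfy
\[
|G_L|\le Ce^{Lw},\qquad|\bar\partial G_L|\le CL^{-2}e^{Lw},\qquad\sup_{x\in\RR}\big|G_L(x)-F(\sqrt Lx/h)\big|\to0 .
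\]
Then $F$ is estimable.
\end{lemma}

\begin{proof}
$1^\circ$. \emph{An entire function close to $G_L$.} Solve $\bar\partial U=e^{z^2}\bar\partial G_L$ with
\[
\int_\CC|U|^2e^{-2Lw}(1+|z|^2)^{-2}\le CL^{-4}.
\]
The function $f=G_L-e^{-z^2}U$ is entire, so $U$ is smooth. Let $D$ be the disc with center $z$ and radius $\rho=L^{-1}(1+|z|)^{-1}$. The Cauchy--Pompeiu formula, applied to $U$ times a cutoff function, gives
\[
|U(z)|\le C\rho^{-1}\|U\|_{L^2(D)}+C\rho\sup_D|\bar\partial U|\le CL^{-1}(1+|z|)^3\exp\big(L\sup_Dw\big).
\]
For real $z$, Lemma \ref{l:env}(i) gives $L\sup_Dw\le8$. Hence $\sup_\RR|f-G_L|\le C/L$. For arbitrary $z$, we use that the gradient of $Q_{\sigma,r}-2c(1+v^2)$ is $O(1+|z|)$, and that $(1+|z|)^3|e^{-z^2}|\le Ce^{2v^2}$. This gives
\[
|f(z)|\le C\exp\big\{LQ_{\sigma,r}(z)-cL(1+v^2)\big\}.
\]

$2^\circ$. \emph{Unbiased estimation.} The function $f_0(z)=f(z/\sqrt L)$ satisfies
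\[
|f_0(x+iv)|\le Ce^{-cL}\frac{s}{\sqrt d}\exp\big\{(\tfrac12-c)v^2+q_{r\sqrt L}(x)\big\},
\]
and $q_{r\sqrt L}$ is a bounded function. Define
\[
g(y)=\re\esp f_0(y+i\xi)=\re\frac1{\sqrt{2\pi}}\int_\RR f_0(x+iv)\,e^{(x+iv-y)^2/2}\,dv .
\]
By Cauchy's theorem, the second equality holds for any real $x$. If $\xi'$ is an independent copy of $\xi$, the law of $\xi'+i\xi$ is rotation invariant. The mean value property therefore gives $\esp g(t+\xi')=\re f_0(t)$ for real $t$. So the bias of $\hat I(g)$ tends to $0$ uniformly in $\theta$.

Choose $x=y/2$ if $|y|\le r\sqrt L$, and $x=y$ otherwise. By \eqref{q},
\[
g^2(y)\le Ce^{-2cL}\,\frac{s^2}d\,\exp\big\{\tfrac12\min(y^2,r^2L)\big\}.
\]
Since $e^{r^2L/2}\le d/s$, we get $\sup g^2\le Ce^{-2cL}s$. Also $\esp g^2(\xi)\le Ce^{-2cL}\sqrt L\,s^2/d$. Thus the variance of $\hat I(g)$ is at most $C\sqrt Le^{-2cL}$.
\end{proof}

\section{Some facts from approximation theory}\label{sec:approx}

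Away from $0$, the Fourier transform of $|t|^\g$ is $c_\g|\omega|^{-\g-1}$, where $c_\g=-2\Gamma(\g+1)\sin(\pi\g/2)$. Hence $H=|\cdot|^\g-\Phi$ has the integrable Fourier transform $c_\g|\omega|^{-\g-1}(1-\FF k_0)$. So $H$ is continuous and vanishes at infinity. Note also that a finite signed measure annihilates $V$ if and only if its Fourier transform vanishes on $[-1,1]$.

We call a pair of probability measures $(\mu_0,\mu_1)$ \emph{regular} if all their moments are finite and $\mu_1-\mu_0$ has a density $k$ with $\FF k\in C_c^\infty(\RR\setminus[-1,1])$.

\begin{lemma}\label{l:reg}
Let $\mu_0,\mu_1$ be nonnegative measures of mass at most $1$ with $\FF\mu_0=\FF\mu_1$ on $[-1,1]$. There are regular pairs $(\mu_0^\eta,\mu_1^\eta)$ such that, as $\eta\to0$,
\[
m(\mu_1^\eta)-m(\mu_0^\eta)\to\int H\,d(\mu_1-\mu_0),\qquad\text{and}\qquad m(\mu_j^\eta)\to m(\mu_j)\ \text{ if }m(\mu_j)<\infty .
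\]
\end{lemma}

\begin{proof}
Fix $\psi\in V$ with $0\le\psi\le1=\psi(0)$. Multiply $\mu_j$ by $\psi(\eta t)$, convolve with the probability density proportional to $\psi(t/\eta)$, and take the image under $t\mapsto(1-2\eta)t$. The two resulting measures have all moments finite. The Fourier transform of their difference is smooth, compactly supported, and zero for $|\omega|\le(1-\eta)/(1-2\eta)$. In particular their masses are equal, and we obtain $\mu_j^\eta$ by putting the missing mass at $0$. Since $\FF\Phi$ is supported in $[-1,1]$, we have $\int\Phi\,d(\mu_1^\eta-\mu_0^\eta)=0$. Both limits now follow by dominated convergence.
\end{proof}

Thus the supremum in \eqref{kappa} may be restricted to regular pairs. Moreover, for any pair as in the lemma,
\begin{equation}\label{H}
\int H\,d(\mu_1-\mu_0)\ \begin{cases}=m(\mu_1)-m(\mu_0)&\text{if }\mu_0,\mu_1\in\cP,\\ \le2\kappa_\g&\text{if }\g\le1.\end{cases}
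\end{equation}

\begin{proposition}\label{p:kappa}
The constant $\kappa_\g$ is finite, and it vanishes exactly when $\g$ is an even integer. If $\g\le1$, then $\kappa_\g=\beta_\g$.
\end{proposition}

\begin{proof}
By \eqref{H}, $2\kappa_\g\le(2\|H\|_\infty)^{1/p}$, and $H=0$ for even $\g$. For other $\g$, take a real even $k$ with $\int|k|=2$ and $0\le\FF k\in C_c^\infty(\RR\setminus[-1,1])$. Its positive and negative parts are admissible densities in \eqref{kappa}, and $\int|t|^\g k(t)\,dt\ne0$ because $c_\g\neq0$.

Let $\g\le1$. Bernstein's theorem (see \cite[Section 1]{Rev}) states that $\beta_\g=\inf_G\sup_{t\in\RR}||t|^\g-G(t)|$, where $G$ ranges over entire functions of exponential type at most $1$. If the supremum is finite, the Paley--Wiener--Schwartz theorem shows that $\FF G$ is supported in $[-1,1]$. Then $\int G\,d(\mu_1-\mu_0)=0$ for regular pairs, whence $\kappa_\g\le\beta_\g$.

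Conversely, $G=\Phi+\psi$ is admissible for each $\psi\in V$. By the Hahn--Banach and Riesz theorems,
\[
\beta_\g\le\inf_{\psi\in V}\|H-\psi\|_\infty=\sup\Big\{\int H\,d\nu:\ |\nu|(\RR)\le1,\ \FF\nu=0\text{ on }[-1,1]\Big\}.
\]
Such a $\nu$ has total mass zero, so \eqref{H} applies to $\mu_1=2\nu^+$ and $\mu_0=2\nu^-$. This gives $\beta_\g\le\kappa_\g$.
\end{proof}

\begin{lemma}\label{l:stab}
For every $\delta>0$ there are $A>0$ and $\psi_1,\dots,\psi_J\in V$ for which \eqref{stab} holds.
\end{lemma}

\begin{proof}
Let $(\psi_j)_{j\geq1}$ be dense in $V$ for the uniform norm. Suppose that, for each $J$, inequality \eqref{stab} with $A=J$ fails for a pair $(\mu_0^J,\mu_1^J)$. Write
\[
D_J=n(\mu_1^J)-n(\mu_0^J),\qquad\Delta_J=\|\Psi(\mu_1^J)-\Psi(\mu_0^J)\|_2,\qquad M_J=M(\mu_1^J).
\]
Then $m(\mu_1^J)\ge(2\delta)^p$. The inequality $x^{1/p}-y^{1/p}\le(x-y)/x^{1-1/p}$ for $x>y\geq0$ yields
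\[
2\delta M_J+J\Delta_J\le M_JD_J\le C\big(m(\mu_1^J)-m(\mu_0^J)\big)\le C(\Delta_J+2\|H\|_\infty).
\]
So $\Delta_J\to0$ and $M_J$ is bounded. Along a subsequence, $\mu_j^J$ converges vaguely to a measure $\mu_j$ of mass at most $1$. The difference $\mu_1-\mu_0$ annihilates $V$, and
\[
m(\mu_1^J)-m(\mu_0^J)\to\int H\,d(\mu_1-\mu_0).
\]
If $\g\le1$, then \eqref{H} gives $\lim D_J\le2\kappa_\g$. If $\g>1$, the moments $m(\mu_j^J)$ are bounded, so $\mu_j\in\cP$ and the last limit equals $m(\mu_1)-m(\mu_0)\geq0$. Since $\liminf m(\mu_0^J)\ge m(\mu_0)$, concavity of $x^{1/p}$ gives $\limsup D_J\le n(\mu_1)-n(\mu_0)\le2\kappa_\g$. Both cases contradict $D_J>2\kappa_\g+2\delta$.
\end{proof}

\section{Some facts from potential theory}\label{sec:pot}

The standard properties of subharmonic functions used here can be found in \cite{Ran}. We always assume $r\ge\sqrt2$ when $\sigma=-1$. The function $q_r$ is $C^1$ and nondecreasing in $|x|$ and in $r$. It satisfies $q_r''\ge-1$, $0\le q_r\le x^2/2$, and
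\begin{equation}\label{qprop}
b^2q_r(x/b)=q_{br}(x),\qquad q_{r'}\le q_r+(r'^2-r^2)/4\quad\text{for }r\le r'<\infty .
\end{equation}
The class $\cS_{\sigma,r}$ contains $|v|$ if $\sigma=1$, the zero function if $\sigma=0$, and $Q_{-1,\sqrt2}$ if $\sigma=-1$.

\begin{lemma}\label{l:env}
Write $u=u_{\sigma,r}$ and $Q=Q_{\sigma,r}$.
\begin{itemize}
\item[(i)] The function $u$ belongs to $\cS_{\sigma,r}$ and is even in $x$ and in $v$. It satisfies $u(z)\le4(1+|z|)|v|$. If $\sigma=-1$, its real zeros are the points with $|x|\ge\lambda_{-1}(r)$, and $1\le\lambda_{-1}(r)\le\sqrt2$.
\item[(ii)] Let $w$ be subharmonic in a disc $D$ and continuous on its closure. If $w\le Q$ in $D$, $w\le0$ on $D\cap\RR$ and $w\le u$ on $\partial D$, then $w\le u$ in $D$.
\item[(iii)] Let $I=\RR$ if $\sigma=1$, and $I=\{x\in\RR:|x|>\lambda_{-1}(r)\}$ if $\sigma=-1$ and $r>\sqrt2$. Then $Q>0$ on $I$, and $u\sign(v)$ is harmonic near $I$. The ratio $u/|v|$ extends to a real analytic function near $I$, which is nonnegative on $I$.
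\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $w\in\cS_{\sigma,r}$ and $R=1+|x|$. On the upper half-disc with center $x$ and radius $R$ we have $w\le3R^2$, and $w\le0$ on its diameter. The harmonic measure of the arc at $x+iv$ is $\frac4\pi\arctan(v/R)$. So $w(x+iv)\le4Rv$ for $0\le v<R$. For $v\ge R$ we have $w\le Q\le v^2$. By symmetry of the class, the stated bound follows. The upper semicontinuous regularization of $u$ therefore lies in $\cS_{\sigma,r}$, and so equals $u$.

For $b\ge1$, the function $u(z/b)$ lies in $\cS_{\sigma,r}$, so $u$ is nondecreasing along rays from $0$. This, upper semicontinuity and $Q_{-1,\sqrt2}\le u_{-1,r}\le Q_{-1,r}$ give the last assertion.

(ii) The function equal to $\max(u,w)$ in $D$ and to $u$ elsewhere lies in $\cS_{\sigma,r}$.

(iii) We have $u=0<Q$ on $I$. For $\sigma=-1$ this holds because $Q(\lambda_{-1}(r))\ge0$, $Q$ increases strictly on $[0,r)$, and $Q(x)>0$ for $x\geq r$. On the open set $\{u<Q\}\setminus\RR$ the function $u$ is harmonic, since Poisson modification in a small disc keeps it in $\cS_{\sigma,r}$.

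Let $x$ lie in a compact subset of $I$, and let $v>0$ be small. Let $N$ be the supremum of $u$ on the disc $D(x,2v)$, so that $0\le N\le Cv$. Averaging $N-u$ over $D(x+iv,v)\subset D(x,2v)$ gives
\[
N-u(x+iv)\le4(N-u(x))=4N.
\]
Thus $u$ is continuous at the points of $I$, and the reflection principle applies. A negative value of $u/|v|$ at a point of $I$ would contradict the submean inequality there.
\end{proof}

\begin{lemma}\label{l:explicit}
Let $\sigma=\pm1$. Then $\lambda_\sigma(\infty)=2/\sqrt\pi$. Moreover, $u_{\sigma,\infty}$ is continuous and $u_{\sigma,\infty}\le(1+o(1))E_0$ as $|z|\to\infty$, where
\[
E_0(z)=|xv|+\tfrac12(|v|-|x|)_+^2=\tfrac12|z|^2-\tfrac12(|x|-|v|)_+^2 .
\]
\end{lemma}

\begin{proof}
Put $\Lambda=2/\sqrt\pi$, $Q=(\sigma+|z|^2)/2$ and $\Omega=\{x^2-v^2+\sigma\Lambda^2/2>0\}$. In the closed first quadrant write $\sqrt{z^2+\sigma\Lambda^2}=\alpha+i\beta$ with $\alpha,\beta\ge0$. With $z_1=0$ and $z_{-1}=\Lambda$, define there
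\[
E(z)=\im\int_{z_\sigma}^z\sqrt{t^2+\sigma\Lambda^2}\,dt\quad\text{if }z\in\Omega,\qquad E(z)=Q(z)\quad\text{otherwise}.
\]
Extend $E$ evenly in $x$ and in $v$. We show that $E=u_{\sigma,\infty}$.

$1^\circ$. \emph{$E$ belongs to $\cS_{\sigma,\infty}$.} We work in the first quadrant. In $\Omega$ we have $\nabla E=(\beta,\alpha)$. On the hyperbola $\partial\Omega$ we have $z^2+\sigma\Lambda^2=(v+ix)^2$, so $(\beta,\alpha)=\nabla Q$. At the vertex of the hyperbola, the imaginary part of the integral equals $\Lambda^2(\sigma\pi/8+1/4)$, while $Q=\sigma/2+\Lambda^2/4$. These values agree because $\pi\Lambda^2=4$. Hence $E$ is $C^1$ across $\partial\Omega$. Its normal derivatives on the axes are nonnegative, so $E$ is subharmonic on $\CC$.

In $\Omega$ we have $\alpha\beta=xv$ and $\alpha^2-\beta^2>v^2-x^2$, which forces $\alpha\ge v$. So $Q-E$ is nonincreasing as we move up to $\partial\Omega$, where it vanishes. Thus $E\le Q$. On $\RR$, the function $E$ is zero if $\sigma=1$. If $\sigma=-1$, it is negative for $|x|<\Lambda$ and zero elsewhere.

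$2^\circ$. \emph{Maximality.} Let $w\in\cS_{\sigma,\infty}$. The function $E$ is harmonic on $\Omega\setminus\{x\in\RR:E(x)=0\}$, and $w\le E$ off this open set. Hence $(w-E)_+$ is subharmonic on $\CC$. It is $O(|z|^2)$, and outside a bounded set it vanishes off the four sectors $0<|v|<2|x|$. These have opening less than $\pi/2$, so $(w-E)_+$ is bounded by the Phragm\'en--Lindel\"of theorem. It is therefore constant, hence zero.

Thus $E=u_{\sigma,\infty}$ and $\lambda_\sigma(\infty)=\Lambda$. For large $z\in\Omega$ in the first quadrant we have $x\ge|z|/2$ and $\alpha=x+O(1/x)$. Integrating in $v$ gives $E\le(1+o(1))xv$. Off $\Omega$, both $E$ and $E_0$ equal $|z|^2/2+O(1)$.
\end{proof}

\begin{lemma}\label{l:conv}
For all $\delta\in(0,1)$ and $T>0$, and all sufficiently large $r$,
\[
u_{1,r}\ge(1-\delta)u_{1,\infty}\quad\text{and}\quad u_{-1,r}\ge(1-\delta)u_{-1,\infty}-\delta/2\qquad\text{on }\{|z|\le T\}.
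\]
\end{lemma}

\begin{proof}
Let $\eta=\delta/4$ and $\zeta=|x|+i|v|$. The function
\[
P_r(z)=\im\frac{r\zeta^2}{2(r+\zeta)}=\frac{r|v|}2\Big(1-\frac{r^2}{|r+\zeta|^2}\Big)
\]
is harmonic off the axes and nondecreasing in $|x|$ and $|v|$, hence subharmonic. Also $P_r\le\min(|z|^2,r|v|)/2\le Q_{0,r}$. Therefore
\[
u_{0,r}\ge P_r\ge|xv|\,r^2/(r+|z|)^2.
\]

For $R>0$ let $B(v)=|v|(1-|v|/R)_+$ and $W_R=|xv|+\frac12(B(v)-|x|)_+^2$. On $\{0<|x|<B(v)\}$, the Laplacian of $W_R$ is $1+B'^2+B''(B-|x|)\ge1/2$. The function $W_R$ is $C^1$ off the axes, its $x$-derivative has a nonnegative jump across $x=0$, and it attains its minimum on $\RR$. So it is subharmonic. Moreover $W_R\le|z|^2/2$, and $W_R=|xv|$ on $\{|z|=2R\}$. By Lemma \ref{l:env}(ii), $u_{0,r}\ge(1-\eta)W_R$ on $\{|z|\le2R\}$ for large $r$. Since $E_0-W_R\le|v|^3/R\le2|v|E_0/R$, the choice $R=2T/\eta$ gives
\begin{equation}\label{u0}
u_{0,r}\ge(1-\eta)^2E_0\quad\text{on }\{|z|\le T\},\quad\text{for large }r.
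\end{equation}

By \eqref{qprop}, $Q_{-1,\sqrt2}(\sqrt\eta z)\le-\frac12+\eta Q_{0,r}(z)$ when $r\ge\sqrt{2/\eta}$. Hence
\[
(1-\eta)u_{0,r}(z)+Q_{-1,\sqrt2}(\sqrt\eta z)
\]
belongs to $\cS_{-1,r}\subset\cS_{1,r}$. Its second term is nonnegative for $|z|\ge2/\sqrt\eta$.

We may enlarge $T$ so that $T\ge2/\sqrt\eta$ and, by Lemma \ref{l:explicit}, $E_0\ge(1-\eta)u_{\sigma,\infty}\geq0$ on $\{|z|=T\}$ for $\sigma=\pm1$. Then \eqref{u0} gives $u_{\sigma,r}\ge(1-\delta)u_{\sigma,\infty}$ on this circle for large $r$. Lemma \ref{l:env}(ii) concludes the proof, since $Q_{\sigma,r}=Q_{\sigma,\infty}\ge\sigma/2$ in the disc when $r\ge2T$.
\end{proof}

\begin{proposition}\label{p:lambda}
The function $\lambda_1$ is continuous and nondecreasing on $[0,\infty]$, and $\lambda_{-1}$ is continuous and nonincreasing on $[\sqrt2,\infty]$. Moreover $\lambda_1(0)=1$, $\lambda_{-1}(\sqrt2)=\sqrt2$ and $\lambda_{\pm1}(\infty)=2/\sqrt\pi$.
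\end{proposition}

\begin{proof}
Monotonicity is clear, and so is $u_{-1,\sqrt2}=Q_{-1,\sqrt2}$. The function $u_{1,0}$ does not depend on $x$, so it is convex in $v$. Since $u_{1,0}\ge|v|$, $u_{1,0}(0)=0$ and $u_{1,0}(i)\le1$, we get $\lambda_1(0)=1$. The values at $\infty$ are in Lemma \ref{l:explicit}.

For $r\le r'<\infty$, \eqref{qprop} implies
\[
u_{1,r'}\le\big(1+(r'^2-r^2)/2\big)u_{1,r},\qquad u_{-1,r'}\le u_{-1,r}+(r'^2-r^2)/4 .
\]
With Lemma \ref{l:conv}, this proves that $\lambda_1$ is continuous. It also proves that $u_{-1,r}\to u:=u_{-1,r_0}$ locally uniformly as $r\to r_0\in[\sqrt2,\infty]$. Hence $\liminf\lambda_{-1}(r)\ge\lambda_{-1}(r_0)$.

The reverse inequality is trivial for $r_0=\sqrt2$, so let $r_0>\sqrt2$. The analytic function $u/|v|$ does not vanish identically on $(\lambda_{-1}(r_0),\infty)$. Otherwise the harmonic function $u\sign(v)$ would vanish near this half-line, whereas $u\ge v^2/2$ for $x\ge\sqrt2$. So there are points $x_0$ arbitrarily close to $\lambda_{-1}(r_0)$ such that $u\ge c|v|$ and $Q_{-1,r_0}\ge c$ on a closed disc $D$ with center $x_0$ and radius $\rho>0$.

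For small $\eta>0$, the harmonic function $w=\eta(v^2-(x-x_0)^2)$ satisfies $w\le c/2$ in $D$ and $w\le u-\eta\rho^2$ on $\partial D$. For $r$ near $r_0$, Lemma \ref{l:env}(ii) gives $u_{-1,r}(x_0)\ge w(x_0)=0$. Thus $\lambda_{-1}(r)\le x_0$.
\end{proof}

\section{Construction of the priors}\label{sec:priors}

In the dense zone, fix a regular pair $(\mu_0,\mu_1)$. In the sparse zone, fix $b\in(0,1)$ and let $\mu_0=\delta_0$, $\mu_1=\delta_b$. Put $\nu=\mu_1-\mu_0$. The priors built directly from these measures may be easy to distinguish. We show that a vanishing perturbation makes them indistinguishable.

Let $\varphi$ be the standard normal density, and let $K\mu(y)=\int\varphi(y-ht)\mu(dt)$. Let $\varrho$ be the probability measure with density proportional to $(1+|t|)^{-2p-2}$, and put $f_*=\varphi+\frac sdK\varrho$. Let $\cX$ be the normed space of signed measures of total mass zero, and $\cY$ the Hilbert space of functions, defined by
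\[
\|\mu\|_\cX=\int(1+|t|)^{2p}\,|\mu|(dt),\qquad\|f\|_\cY^2=\frac{s^2}d\int\frac{|f|^2}{f_*}.
\]

\begin{lemma}\label{l:kernel}
The operator $K:\cX\to\cY$ is bounded. For $r\ge r_{s,d}$ and $z\in\CC$,
\[
\|\varphi(\cdot-\sqrt Lz)\|_\cY\le L^C(1+|z|)^C\,e^{LQ_{\sigma,r}(z)} .
\]
\end{lemma}

\begin{proof}
We have $K\varrho(y)\ge\varphi(1)\,\varrho\{t:|ht-y|\le1\}\ge L^{-C}(1+|y|)^{-2p-2}$. Hence
\[
1/f_*(y)\le L^C(1+|y|)^{2p+2}\min(e^{y^2/2},d/s).
\]
For fixed $(s,d)$, this gives $\|K\delta_t\|_\cY=O((1+|t|)^{p+1})$. As $p+1\le2p$, the operator $K$ is bounded.

Next, $|\varphi(y-\sqrt Lz)|^2\le e^{Lv^2}e^{-(y-\sqrt Lx)^2}$. By \eqref{q}, the product $e^{-(y-\sqrt Lx)^2}\min(e^{y^2/2},d/s)$ is at most $e^{2Lq_r(x)}$ for all $y$. It is at most $e^{-y^2/4}$ for $|y|\ge8\sqrt L|x|$. It remains to integrate and to use $s^2/d=e^{\sigma L}$.
\end{proof}

\begin{lemma}\label{l:dual}
There are $\nu'=\nu'_{s,d}\in\cX$ such that $\|\nu'-\nu\|_\cX+\|K\nu'\|_\cY\to0$.
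\end{lemma}

\begin{proof}
$1^\circ$. \emph{Duality.} The infimum $\Delta$ of this expression is the distance from $(\nu,0)$ to the graph of $K$ in $\cX\times\cY$ with the sum norm. By the Hahn--Banach theorem, there are a linear functional $\ell$ on $\cX$ and a function $g\in\cY$, both of norm at most $1$, such that $\ell(\nu)=\Delta$ and $\ell(\mu)=\langle g,K\mu\rangle_\cY$ for all $\mu\in\cX$. The function
\[
f(t)=\frac{s^2}d\int\frac{g(y)}{f_*(y)}\big(\varphi(y-ht)-\varphi(y)\big)\,dy
\]
is entire, and $\Delta=\int f\,d\nu$. For real $t$ we have $|f(t)|=|\ell(\delta_t-\delta_0)|\le2(1+|t|)^{2p}$.

Fix $r>r_*$, or $r=\infty$ if $r_*=\infty$. By Lemma \ref{l:kernel} and the inequality $Q_{\sigma,r}(0)\le Q_{\sigma,r}(z)$, for a large enough $C$ the subharmonic function
\[
w(z)=L^{-1}\log\big|L^{-C}e^{-z^2}f(\sqrt Lz/h)\big|
\]
satisfies $w\le0$ on $\RR$ and $w\le Q_{\sigma,r}+2v^2/L$ on $\CC$. With $b_L=\sqrt{1+4/L}$, the function $w(z/b_L)$ thus belongs to $\cS_{\sigma,r}$. Hence
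\begin{equation}\label{growth}
|f(\sqrt Lz/h)|\le L^C|e^{z^2}|\exp\{Lu_{\sigma,r}(b_Lz)\}.
\end{equation}

$2^\circ$. \emph{Sparse zone.} By Proposition \ref{p:lambda}, we can choose $r$ with $\lambda_{-1}(r)>b\lambda_*$. Then $u_{-1,r}(b_Lb\lambda_*)\le-c$ by upper semicontinuity. Taking $z=b\lambda_*$ in \eqref{growth} gives $\Delta=f(b)\le L^Ce^{-cL}$.

$3^\circ$. \emph{Dense zone.} The density $k$ of $\nu$ has its spectrum in $\{|\omega|\ge b\}$ for some $b>1$. Choose $r$ with $\lambda_1(r)<b\lambda_*$. By Lemma \ref{l:env}(iii), $u_{1,r}(b_Lz)\le b\lambda_*|v|$ in a fixed disc around $0$. Since $\sqrt L/h=\lambda_*L$, \eqref{growth} becomes
\[
|f(t)|\le L^Ce^{b|\im t|},\qquad|t|\le cL .
\]
Splitting the spectrum by sign, write $k=k_++k_-$, where $k_\pm$ are entire and, for every $N$,
\[
|k_\pm(t)|\le C_N(1+|t|)^{-N}e^{-b|\im t|}\qquad\text{when }\pm\im t\ge0 .
\]
In $\int_\RR fk_\pm$, replace the segment $[-cL,cL]$ by the semicircle in the corresponding half-plane. The semicircle and the two remaining half-lines contribute $O(L^{C+1-N})$, with $C$ independent of $N$. Taking $N$ large gives $\Delta\to0$.
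\end{proof}

Assume now that $s\to\infty$. Let $\eta=\max(\|K\nu'\|_\cY,s^{-1/3})\to0$, and define the probability measures
\[
\tilde\mu_1=\frac{\mu_1+(\nu'-\nu)^++\eta\varrho}Z,\qquad\tilde\mu_0=\frac{\mu_0+(\nu'-\nu)^-+\eta\varrho}Z .
\]
The normalizing constant $Z\geq1$ is the same for both, because $\nu'-\nu$ has total mass zero. We have $Z\to1$ and $\tilde\mu_1-\tilde\mu_0=\nu'/Z$. Put $\alpha=(1-\eta)s/d$. Under the prior $\Pi_j$, the variables $\theta_i/h$ are i.i.d.\ with law $(1-\alpha)\delta_0+\alpha\tilde\mu_j$.

\section{Proof of Theorems \ref{t:lowsparse} and \ref{t:lowdense}}\label{sec:pflow}

We use the following form of the method of two priors. Let $\mathbb P_j$ denote the law of the observations under a prior $\Pi_j$.

\begin{lemma}\label{l:two}
Suppose that, for $j=0,1$, $\Pi_j(B_0(s))\to1$ and $n_\g(\theta)/\phi\to n_j$ in $\Pi_j$-probability. Suppose also that the total variation distance between $\mathbb P_0$ and $\mathbb P_1$ tends to $0$. Then $\liminf\phi^{-1}\cR_{s,d}^{1/2}\ge|n_1-n_0|/2$.
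\end{lemma}

\begin{proof}
Let $\hat T$ have maximal risk $\phi^2\rho^2$, and let $T$ be the projection of $\hat T/\phi$ onto the segment with endpoints $n_0,n_1$. Since $T$ is bounded, for any $\delta>0$ we have $\int(T-n_j)^2d\mathbb P_j\le(\rho+\delta)^2+o(1)$, uniformly in $\hat T$. On the other hand, $(T-n_0)^2+(T-n_1)^2\ge(n_1-n_0)^2/2$. So the sum of the two integrals is at least $(n_1-n_0)^2/2-o(1)$.
\end{proof}

$1^\circ$. \emph{Case $s\to\infty$.} This case includes the dense zone. Take the priors of Section \ref{sec:priors}. By Chebyshev's inequality,
\[
\Pi_j(\theta\notin B_0(s))\le\frac{s}{(\eta s)^2}\le s^{-1/3}.
\]
The variable $s^{-1}\sum_i|\theta_i/h|^\g$ has mean $(1-\eta)m(\tilde\mu_j)\to m(\mu_j)$, and its variance is at most $s^{-1}\int|t|^{2\g}d\tilde\mu_j\le C/s$. So $n_\g(\theta)/\phi\to n(\mu_j)$ in probability.

Under $\mathbb P_j$ the observations are i.i.d.\ with density $f_j=(1-\alpha)\varphi+\alpha K\tilde\mu_j\ge\eta f_*/2$. Therefore
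\[
\int\frac{(f_1-f_0)^2}{f_0}\le\frac2\eta\,\frac{s^2}{d^2}\int\frac{(K\nu')^2}{f_*}=\frac{2\|K\nu'\|_\cY^2}{\eta d}\le\frac{2\eta}d,
\]
and $\chi^2(\mathbb P_1,\mathbb P_0)\le e^{2\eta}-1\to0$. Lemma \ref{l:two} gives
\[
\liminf\phi^{-1}\cR_{s,d}^{1/2}\ge\big(n(\mu_1)-n(\mu_0)\big)/2 .
\]
In the dense zone, the supremum of the right-hand side over regular pairs is $\kappa_\g$, by Lemma \ref{l:reg}. In the sparse zone, the right-hand side is $b^{\g/p}/2$, and we let $b\uparrow1$.

\smallskip
$2^\circ$. \emph{Case of constant $s$.} Here $L=\log d+O(1)$ and $h=\sqrt{2L}$. Let $\Pi_0$ be the point mass at $0$. To define $\Pi_1$, fix $b\in(0,1)$ and take $s$ disjoint blocks of $N=\lfloor d/s\rfloor$ indices. In each block, independently, set one uniformly chosen component equal to $bh$, and set all other components to zero. Then $n_0=0$ and $n_1=b^{\g/p}$.

The likelihood ratio of a block is $W=N^{-1}\sum_ie^{bhy_i-b^2h^2/2}$. Fix $1<\beta<\min(2,b^{-2})$. The von Bahr--Esseen inequality \cite{BE} states that $\esp|\sum X_i|^\beta\le2\sum\esp|X_i|^\beta$ for independent centered $X_i$. It gives
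\[
\esp_0|W-1|^\beta\le CN^{1-\beta}e^{\beta(\beta-1)b^2L}\to0 .
\]
The total variation distance between $\mathbb P_0$ and $\mathbb P_1$ is at most $s\,\esp_0|W-1|\to0$. We conclude by Lemma \ref{l:two}, letting $b\uparrow1$. \qed

\begin{thebibliography}{99}\small
\bibitem{BE} B. von Bahr and C.-G. Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.}, 36, 299--303, 1965.
\bibitem{Ber} R. J. Berman. Bergman kernels for weighted polynomials and weighted equilibrium measures of $\CC^n$. \emph{Indiana Univ. Math. J.}, 58, 1921--1946, 2009.
\bibitem{CL} T. T. Cai and M. G. Low. Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Ann. Statist.}, 39, 1012--1041, 2011.
\bibitem{CV} A. Carpentier and N. Verzelen. Adaptive estimation of the sparsity in the Gaussian vector model. \emph{Ann. Statist.}, 47, 93--126, 2019.
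\bibitem{CC} O. Collier and L. Comminges. Minimax optimal estimators for general additive functional estimation. arXiv:1908.11070, 2019.
\bibitem{CCT} O. Collier, L. Comminges and A. B. Tsybakov. On estimation of nonsmooth functionals of sparse normal means. \emph{Bernoulli}, 26, 1989--2020, 2020.
\bibitem{DJ} D. Donoho and J. Jin. Higher criticism for detecting sparse heterogeneous mixtures. \emph{Ann. Statist.}, 32, 962--994, 2004.
\bibitem{HJM} Y. Han, J. Jiao and R. Mukherjee. On estimation of $L_r$-norms in Gaussian white noise models. \emph{Probab. Theory Related Fields}, 177, 1243--1294, 2020.
\bibitem{Hor} L. H\"ormander. \emph{An Introduction to Complex Analysis in Several Variables}, 3rd edition. North-Holland, 1990.
\bibitem{Ing} Yu. I. Ingster. Some problems of hypothesis testing leading to infinitely divisible distributions. \emph{Math. Methods Statist.}, 6, 47--69, 1997.
\bibitem{LNS} O. Lepski, A. Nemirovski and V. Spokoiny. On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields}, 113, 221--253, 1999.
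\bibitem{PW} Y. Polyanskiy and Y. Wu. Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616, 2019.
\bibitem{Ran} T. Ransford. \emph{Potential Theory in the Complex Plane}. Cambridge University Press, 1995.
\bibitem{Rev} M. Revers. Extremal polynomials and entire functions of exponential type. arXiv:1801.05008, 2018.
\end{thebibliography}

\end{document}
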